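\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\var}{Var}
\def\Z{\mathbf Z}
\def\R{\mathbf R}
\def\E{\mathbf E}
\def\PP{\mathbf P}

\title{Limit theorems for all repeating patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the longest subsequence of a random permutation of length $n$ that follows an arbitrary repeating pattern. We prove that its length is asymptotic to $\mu n$ if some periodic sequence follows the pattern, and to $\mu\sqrt n$ otherwise, for a constant $\mu>0$. In the linear case we find the limiting distribution, a last passage time for finitely many correlated Brownian motions, and we determine exactly when it is normal. For a class of patterns including those in the central limit theorem of Abrams, Babson, Landau, Landau and Pommersheim, the distance to the normal distribution has exact order $n^{-1/2}$.
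\end{abstract}

\maketitle

\section{Introduction}

The longest increasing subsequence of a random permutation of length $n$ has about $2\sqrt n$ terms \cite{ls,vk}, and its fluctuations obey the Tracy--Widom law \cite{bdj}. The longest alternating subsequence has about $2n/3$ terms \cite{stanley}, and its fluctuations are Gaussian \cite{widom,hr}. Stanley \cite{stanley} asked for which repeated words of ups and downs the expected length is asymptotic to $\mu n^c$. Abrams, Babson, Landau, Landau and Pommersheim \cite{abllp} settled this and introduced a wider setting, in which a pattern prescribes, periodically, the permitted orders of $r$ consecutive terms. In this paper we answer Stanley's question for every pattern in the wider setting, and we find the limiting distribution whenever the growth is linear.

The main theorem of \cite{abllp} is a central limit theorem for \emph{combinatorial} patterns, those for which any two sequences following the pattern can be joined after a bounded number of deletions. We know of no stronger result. (Pinsky \cite{pinsky} has studied up/down patterns in pattern-avoiding permutations.) For the remaining patterns, \cite{abllp} gives a lower bound of roughly $n^{1/2-\epsilon}$, and an upper bound $O(\sqrt n)$ when the pattern forces some of the terms to drift monotonically. It asks how fast the convergence to the normal law is, whether growth rates other than $\sqrt n$ and $n$ occur, and whether a pattern must be combinatorial in order to satisfy a central limit theorem.

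We show that there are no other growth rates, and that the leading constant exists in both cases. We give a necessary and sufficient condition for the central limit theorem, which is strictly weaker than being combinatorial. For combinatorial patterns, and for all patterns that permit just one order at each step, we obtain the exact order of the rate of convergence.

In the linear case we use the patches of \cite{abllp}, which are rare configurations at which the search for a longest subsequence splits in two. For a general pattern a patch is not enough, since a subsequence may arrive with its last few terms too close together to enter it. We show that such subsequences can be rerouted when the surroundings of the patch are typical at all scales. The resulting cut points depend on the whole past and future. In this they resemble the skeleton points of Denisov, Foss and Konstantopoulos \cite{dfk}, who obtained a Brownian last passage limit for longest paths in random slab graphs.

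In the square root case, the constant for increasing subsequences comes from Hammersley's argument \cite{hammersley}, which strings together scaled copies of the problem along a diagonal. A general pattern may force several monotone strands, which can meet, separate and exchange roles, so there is no evident diagonal. We take a limit of longest subsequences, in the spirit of the limit curves of \cite{dz}, and show that almost all of it can be cut into finitely many pieces to which Hammersley's argument applies.

We do not determine the fluctuations in the square root case. This and other questions are collected at the end.

\section{Notation}

Let $s=(s_i)_{i\in\Z}$ be independent and uniform on $(0,1)$. The \emph{order} of a list of distinct numbers is the permutation that ranks them, so the order of $(s_1,\dots,s_n)$ is uniform in $S_n$. A \emph{window} is a consecutive subsequence, and $s(a,b]$ is the window of all $s_i$ with $a<i\le b$. We write $|u|$ for the length of $u$, and $uv$ for concatenation. Implied constants, and a constant $c>0$ that may change from line to line, depend only on the pattern and on parameters that have been fixed. Our first definition is that of \cite{abllp}.

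\begin{definition}[{\bf Patterns, following}]
Let $r\ge2$ and put $d=r-1$. A \emph{pattern} $w$ is a list of nonempty sets $W_i\subset S_r$, $i\in\Z_k$, such that the last $d$ entries of each member of $W_i$ have the same order as the first $d$ entries of some member of $W_{i+1}$. A sequence \emph{follows} $w$ if its $i$th window of size $r$ has order in $W_i$ for every $i$. We write $L_n$ for the length of the longest subsequence of $s(0,n]$ that follows $w$.

The pattern is \emph{simple} if every $|W_i|=1$, and \emph{trivial} if every $W_i=S_r$. It is \emph{combinatorial} if there is $c_w$ such that, whenever $t$ and $u$ follow $w$, one can make $tu$ follow $w$ by deleting at most $c_w$ entries from among the last $c_w$ of $t$ and the first $c_w$ of $u$.
\end{definition}

\begin{definition}[{\bf Graph, components}]
The digraph $G$ has vertex set $V=\Z_k\times S_d$; the first coordinate is the \emph{phase}. Each $\pi\in W_i$ labels an edge from $(i,\pi')$ to $(i+1,\pi'')$, where $\pi'$ and $\pi''$ are the orders of the first and last $d$ entries of $\pi$. A sequence \emph{follows a walk} if the orders of its windows of size $r$ are the successive labels of the walk.

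A \emph{component} is a strongly connected component of $G$ containing an edge. We write $C\prec C'$ if $C\ne C'$ and some walk goes from $C$ to $C'$. Two components are \emph{equivalent} if one is obtained from the other by adding a constant to all phases. A sequence \emph{follows $C$} if it follows a walk in $C$ or has fewer than $r$ entries.
\end{definition}

Thus following $w$ means following a walk that starts in phase $1$. A sequence that follows any walk will follow $w$ after fewer than $k$ initial entries are deleted.

\begin{definition}[{\bf Driftless, dominant}]
A component is \emph{driftless} if some infinite periodic sequence follows it, and otherwise it \emph{drifts}. Let $\Lambda^C(a,b]$ be the length of the longest subsequence of $s(a,b]$ that follows $C$. This is subadditive, so $\mu_C=\lim\E\Lambda^C(0,n]/n$ exists. A component is \emph{dominant} if it maximizes $\mu_C$.
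\end{definition}

Some periodic sequence follows $w$ exactly when some component is driftless. Lemma \ref{l:driftless} will show that our use of this word agrees with that of \cite{drift}.

\section{Main results}

\begin{theorem}\label{t:growth}
For every pattern $w$ there is a constant $\mu>0$ such that
\begin{enumerate}[\rm(a)]
\item $L_n/n\to\mu$, if some infinite periodic sequence follows $w$;
\item $L_n/\sqrt n\to\mu$, if none does.
\end{enumerate}
The convergence holds in probability and in mean.
\end{theorem}

In case (a) we have $\mu=\max_C\mu_C$. The trivial pattern has $L_n=n$, so it must be left out of any statement about fluctuations, even though it is combinatorial.

\begin{theorem}\label{t:law}
Suppose $w$ is nontrivial and has a driftless component. There is a centered vector Brownian motion $(B_C)$, indexed by the dominant components, such that $(L_n-\mu n)/\sqrt n$ converges in distribution to
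\[
Z=\max_{C_1\prec\dots\prec C_q}\ \max_{0=t_0\le\dots\le t_q=1}\ \sum_{i=1}^q\bigl(B_{C_i}(t_i)-B_{C_i}(t_{i-1})\bigr),
\]
where the first maximum is over all chains of $q\ge1$ dominant components. Each $B_C$ has positive variance, and $B_C=B_{C'}$ if and only if $C$ and $C'$ are equivalent. The variable $Z$ is Gaussian if and only if all dominant components are equivalent.
\end{theorem}

Let $\Phi$ be the standard normal distribution function. We say that $w$ \emph{satisfies the central limit theorem} if, for some $\mu\in\R$ and $\sigma>0$,
\[
\delta_n=\sup_t\bigl|\PP(L_n-\mu n\le t\sigma\sqrt n)-\Phi(t)\bigr|\longrightarrow0 .
\]

\begin{theorem}\label{t:clt}
A pattern satisfies the central limit theorem if and only if it is nontrivial, has a driftless component, and all its dominant components are equivalent. In that case $cn^{-1/2}\le\delta_n=O(n^{-1/2+\epsilon})$ for every $\epsilon>0$.

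If $w$ is nontrivial, and either $w$ is combinatorial or $G$ has only one component and that component is driftless, then the central limit theorem holds with
\[
\delta_n=\Theta(n^{-1/2}),\qquad \E L_n=\mu n+O(1),\qquad \var L_n=\sigma^2n+O(\sqrt n).
\]
\end{theorem}

The edges of a simple pattern form a single cycle, which gives the following.

\begin{corollary}
For a simple pattern, being driftless, having linear growth, and satisfying the central limit theorem are equivalent. When they hold, $\delta_n=\Theta(n^{-1/2})$.
\end{corollary}

The following examples are taken from the questions in \cite{abllp}.

\begin{example}
The pattern $W_1=\{132\}$, $W_2=\{312\}$ was suggested as a candidate for growth $o(\sqrt n)$. It forces the odd terms to increase, so $L_n\sim\mu\sqrt n$.
\end{example}

\begin{example}
The pattern $W_1=\{123\}$, $W_2=\{231\}$, $W_3=\{312\}$ was shown not to be combinatorial, and was suspected not to have linear growth. It is followed by $1,2,3,1,2,3,\dots$, so it has linear growth and satisfies the central limit theorem.
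\end{example}

\begin{example}
Let $k=1$ and $W_1=\{1234,2341,3412,4123,4321,3214,2143,1432\}$. There are two driftless components $C,C'$, exchanged by reflecting $(0,1)$, so $Z$ is the maximum of two Gaussians, as noted in \cite{abllp}. Now add $1243$ to $W_1$, which makes $C\prec C'$. The motions $\alpha=(B_C+B_{C'})/2$ and $\beta=(B_C-B_{C'})/2$ are independent, and $Z=\alpha(1)+2\max\beta-\beta(1)$. By Pitman's theorem \cite{pitman}, $Z$ is a Gaussian plus an independent positive multiple of a $\chi$ variable with three degrees of freedom.
\end{example}

Section \ref{s:strands} contains the combinatorial preliminaries. Sections \ref{s:patch} and \ref{s:linear} treat the linear case, and Section \ref{s:root}, which is independent of them, proves Theorem \ref{t:growth}(b).

\section{Strands}\label{s:strands}

A \emph{state} is a vertex $(i,\pi)$ together with a sequence $x\in(0,1)^d$ of order $\pi$. We denote it by $x$, and write $x(a)$ for its entry of rank $a$. A sequence that follows a walk passes through one state at each vertex of the walk. We say that $x$ \emph{leads to} $y$, and write $x\to y$, if some sequence $xzy$ follows a walk from the vertex of $x$ to the vertex of $y$. This relation is transitive and open. Since we may apply increasing homeomorphisms of $(0,1)$, it depends only on the two vertices and the order relations among the $2d$ entries.

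\begin{lemma}[Bridges]\label{l:bridge}
Suppose $x\to y$, and the entries of $x$ and $y$ are at distance at least $\eta$ from one another and from $0$ and $1$. Then $z$ can be chosen of bounded length, and so that $xzy$ follows the same walk when all its entries are moved by at most $c\eta$. The constants depend only on $w$.
\end{lemma}

\begin{proof}
There are finitely many choices of the two vertices and the order of $xy$. For each, fix a sequence $xzy$ with distinct entries. Keeping its order, space the entries of $z$ evenly in the gaps determined by $x$, $y$, $0$ and $1$.
\end{proof}

Every walk is followed by some sequence, which can be chosen one entry at a time. The walk determines the relative order of any two entries whose positions differ by at most $d$. An \emph{up-strand} is a subsequence whose values increase and whose successive positions differ by at most $d$; \emph{down-strands} are defined likewise. Strands therefore depend only on the walk. If the walk has at least $d$ edges, a strand \emph{crosses it from $a$ to $b$} if it begins at the entry of rank $a$ in the first state and ends at the entry of rank $b$ in the last. A crossing strand contains one of any $d$ consecutive entries, so part of it crosses any subwalk with at least $d$ edges.

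The next two lemmas adapt the theory of drift in \cite[Sections 3--4]{drift}, where a closed walk crossed by no strand is called totally driftless.

\begin{lemma}\label{l:strand}
Let $p$ be a walk with at least $d$ edges, and let $x,y$ be states at its ends. Some sequence $xzy$ follows $p$ if and only if $x(a)<y(b)$ whenever an up-strand crosses $p$ from $a$ to $b$, and $x(a)>y(b)$ whenever a down-strand does.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, consider the partial order on positions generated by the comparisons within windows of size $r$. A shortest chain of comparisons between two positions never reverses direction, because the two neighbors of a turning point lie in a common window and can be compared directly. So every relation between the first and last states comes from a crossing strand, and the values $x,y$ respect the partial order. Assign the other values one at a time, each strictly between those of its assigned predecessors and successors.
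\end{proof}

\begin{lemma}\label{l:driftless}
A component $C$ is driftless if and only if it contains a closed walk, with at least $d$ edges, that no strand crosses. In that case:
\begin{enumerate}[\rm(a)]
\item Every state of $C$ leads to every state of $C$ by a walk in $C$, and to every state of any $C'\succ C$.
\item There are a closed walk $\gamma$ using every edge of $C$, of length $m\ge r$ divisible by $k$, and disjoint closed intervals $I_1,\dots,I_m\subset(0,1)$ of positive length, such that any sequence whose $j$th entry lies in $I_{j\bmod m}$ for all $j$ follows $\gamma$ repeatedly.
\end{enumerate}
\end{lemma}

\begin{proof}
A periodic sequence following $C$ gives arbitrarily long closed walks, while its strands have bounded length. Conversely, suppose there is an uncrossed closed walk. Any walk containing it is also uncrossed, so Lemma \ref{l:strand} gives (a). It also gives a sequence $xzx$ following an uncrossed closed walk $\gamma$ that uses every edge and has length at least $r$. Then $(xz)^\infty$ follows $C$. Perturb the entries of $xz$ to be distinct, and take small intervals around them.
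\end{proof}

\begin{lemma}\label{l:monotone}
Suppose a sequence follows a walk that meets no driftless component. Any union of $T$ windows of the sequence, with $\lambda$ entries in all, contains a monotone subsequence of length at least $c\lambda-O(T)$.
\end{lemma}

\begin{proof}
Follow the walk to its last visit to the initial vertex, take one more edge, and repeat. This splits it into at most $|V|$ closed walks joined by single edges. One of the closed walks accounts for at least $\lambda/|V|$ of the entries. Unless it has fewer than $d$ edges, it is crossed by a strand.
\end{proof}

For an interval $J\subset(0,1)$, a union bound gives
\begin{equation}\label{e:lis}
\PP\bigl(s(0,n]\text{ has a monotone subsequence of length $\ell$ in }J\bigr)\le 2\Bigl(\frac{e^2n|J|}{\ell^2}\Bigr)^{\ell}.
\end{equation}
So for a drifting component $\|\Lambda^C(0,n]\|_p=O(\sqrt n)$ for all $p<\infty$, and $\mu_C=0$. If all components drift, the same bound holds for $L_n$.

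In the other direction, take a permutation $\pi\in S_\ell$ that follows $w$, and wait successively for entries of $s$ in the intervals $((\pi_j-1)/\ell,\pi_j/\ell)$. The total wait has mean $\ell^2$ and variance at most $\ell^3$. Hence for every pattern and every $\epsilon>0$,
\begin{equation}\label{e:greedy}
\PP\bigl(L_n\ge(1-\epsilon)\sqrt n\bigr)\to1 .
\end{equation}

\section{Patching}\label{s:patch}

In this section we fix a driftless component $C$, write $\Lambda=\Lambda^C$, and take $\gamma$ and $I_1,\dots,I_m$ from Lemma \ref{l:driftless}.

\subsection{Rerouting}
Put $\kappa=\min_j|I_j|/4$. Choose $\eta>0$ so small that $(2d^2\eta)^{\kappa/d}\le1/4$ and the $I_j$ are at distance at least $\eta$ from one another and from $0,1$. A list of $d$ numbers is \emph{wide} if they are at distance at least $\eta$ from one another and from $0,1$.

\begin{definition}[{\bf Regular}]
A window of $s$ of length $h$ is \emph{regular} if:
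\begin{enumerate}[\rm(R1)]
\item each of its subsequences with no wide window has length at most $\kappa h$;
\item for all wide states $x,y$ of $C$, it has a subsequence $z$ with $|z|\ge\kappa h$ such that $xzy$ follows a walk in $C$ from $x$ to $y$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:regular}
A window of length $h$ is regular with probability $1-O(e^{-ch})$.
\end{lemma}

\begin{proof}
A list of $d$ uniform entries fails to be wide with probability at most $2d^2\eta$. So (R1) fails with probability at most $2^h(2d^2\eta)^{\lfloor\kappa h/d\rfloor}=O(2^{-h})$.

The wide states form a compact set. By Lemma \ref{l:driftless}(a) there is therefore a finite list of boxes (products of open intervals) such that, for any wide $x,y$, every member $z$ of one of the boxes connects $x$ to $y$ in $C$. Except with probability $O(e^{-ch})$, the first and last thirds of the window each contain a member of every box as a subsequence, and the middle third contains at least $\kappa h$ entries visiting $I_1,I_2,\dots$ cyclically. These last entries follow $C$, and their states are wide. This gives (R2).
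\end{proof}

In particular $\mu_C\ge\kappa>0$. Let $\rho_t^-$ be the least $\rho\ge r$ such that $s(t-h,t]$ is regular for all $h\ge\rho$. Define $\rho_t^+$ in the same way from $s(t,t+h]$. Both have exponential tails.

\begin{lemma}[Rerouting]\label{l:reroute}
Let $\rho\ge\rho_t^-$ and $a\le t-\rho$. Let $X$ be a subsequence of $s(a,t]$ following $C$, and let $y$ be a wide state of $C$. Then $s(a,t]$ has a subsequence $X'$ with $|X'|\ge|X|-\rho$ such that $X'y$ follows a walk in $C$ ending at $y$. If $X$ begins with a wide state contained in $s(a,t-\rho]$, then $X'$ begins with the same state. The mirror image of this statement also holds.
\end{lemma}

\begin{proof}
Let $X_0$ be the longest prefix of $X$ that ends in a wide state at an index $t-h\le t-\rho$. If there is none, let $X_0$ be empty and $t-h=a$. The entries of $X$ in $s(t-h,t-\rho]$ have no wide window, so $|X|\le|X_0|+\kappa h+\rho$ by (R1). By (R2) we can connect $X_0$ to $y$ using at least $\kappa h$ entries of $s(t-h,t]$.
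\end{proof}

\subsection{Patches}
A \emph{patch with $N$ periods} is a sequence $b$ of length $Nm$ with $b_j\in I_{j\bmod m}$ and $b_j<b_{j+m}$ for all relevant $j$. Patches have positive probability, they follow $\gamma$ repeatedly, and their states are wide. Translating a subsequence of a patch by $m$ places does not change its order. This construction, and the exchange of periods in the next proof, come from \cite{abllp}.

\begin{proposition}[Patching]\label{p:patch}
Suppose $s(t,t']$ is a patch with $N=8\rho+4$ periods, and $\rho_t^-,\rho_{t'}^+\le\rho$. Put $t^*=t+(4\rho+1)m$. Then for all $a\le t-\rho$ and $b\ge t'+\rho$,
\[
\Lambda(a,b]=F\bigl(s(a,t^*+d]\bigr)+F'\bigl(s(t^*,b]\bigr)-d .
\]
Here $F$ (respectively $F'$) is the greatest length of a subsequence that follows a walk in $C$ and ends (respectively begins) with $s(t^*,t^*+d]$ at the initial vertex of $\gamma$.
\end{proposition}

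\begin{proof}
The right side is clearly at most the left. Take a longest subsequence $XYZ$ of $s(a,b]$ following $C$, where $Y$ is the part in the patch. By Lemma \ref{l:reroute} we can join modifications of $X$ and $Z$ to the entire patch at a cost of $2\rho$. So $Y$ omits at most $2\rho$ entries of the patch. Call a period \emph{full} if all its entries are used. The full periods form at most $2\rho+1$ runs, so some run has length at least $2$. Choose the subsequence so that its longest run is as long as possible.

Suppose another run, say to the right, has length at least $2$. Record the entries used in the patch by a binary word, and write $I=1^m$. This word has the form $A(I^2BI)ID$, where $I^2$ ends the longest run and $|B|$ is a multiple of $m$. Replace it by $AI(I^2BI)D$. Each window of size $r$ in the new subsequence is either unchanged or a translate by $m$ of an old window. Since $k$ divides $m$, it has the same order and phase as an old window. So the new subsequence follows $C$, has the same length, and has a longer run, which is a contradiction.

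All other runs thus have length $1$, so at most $4\rho$ periods lie outside the longest run. That run therefore contains periods $4\rho+1,\dots,4\rho+4$. On these periods our walk is $\gamma$ with all phases shifted by some $j$. As $\gamma$ uses every edge, the shift by $j$ maps $C$ into itself, hence onto itself. Shifting the whole walk by $-j$ gives a walk in $C$ that passes through $s(t^*,t^*+d]$ at the initial vertex of $\gamma$.
\end{proof}

\subsection{Localization}
Let $s'$ be an independent copy of $s$. Let $s^A$ be obtained from $s$ by substituting $s'_i$ for $s_i$ when $i\in A$, and put $\Delta_jf(s)=f(s)-f(s^{\{j\}})$.

\begin{lemma}\label{l:local}
Fix $j$ and $\ell\ge1$. With probability $1-O(e^{-c\sqrt\ell})$, the following hold for all $a\le j\le b$:
\begin{enumerate}[\rm(a)]
\item $\Delta_j\Lambda(a,b]=\Delta_j\Lambda\bigl(\max(a,j-\ell),\min(b,j+\ell)\bigr]$;
\item $0\le\Lambda(a,j]+\Lambda(j,b]-\Lambda(a,b]\le2\ell$.
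\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\rho$ with $\PP(\rho_0^\pm\le\rho)\ge1/2$, let $N=8\rho+4$, and assume $q=\lfloor\sqrt\ell\rfloor\ge\rho$. Each of the ranges $(j-\ell,j)$ and $(j,j+\ell]$ contains $c\sqrt\ell$ disjoint windows of length $Nm+2q$ when $\ell$ is large. Independently and with probability bounded below, such a window has a patch in its middle, and the windows adjacent to the patch with lengths between $\rho$ and $q$ are regular. Moreover, with probability $1-O(\ell e^{-cq})$, all windows of length greater than $q$ with an endpoint within $\ell$ of $j$ are regular, both in $s$ and in $s^{\{j\}}$.

So with the stated probability there is a patch on each side of $j$ to which Proposition \ref{p:patch} applies for both sequences. The left patch shows that $\Delta_j\Lambda(a,b]$ and $\Lambda(a,j]-\Lambda(a,b]$ take the same values for all $a\le j-\ell$. The right patch does the same for $\Delta_j\Lambda(a,b]$ and $\Lambda(j,b]-\Lambda(a,b]$ when $b\ge j+\ell$. This gives (a), and reduces (b) to a window of length at most $2\ell$.
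\end{proof}

Thus $\Delta_j\Lambda(a,b]$ and the defect in (b) have all moments bounded, uniformly in $a,j,b$.

\section{Proofs in the linear case}\label{s:linear}

Assume that some component is driftless, and put $\mu=\max_C\mu_C$. The dominant components are then driftless.

\subsection{One component at a time}

\begin{lemma}\label{l:moments}
For driftless $C$ and $p<\infty$,
\[
\E\Lambda^C(0,n]=\mu_Cn+O(1),\qquad\|\Lambda^C(0,n]-\mu_Cn\|_p=O(\sqrt n).
\]
The covariance matrix of the $\Lambda^C(0,n]$, for driftless $C$, is $n\Sigma+O(\sqrt n)$ for some matrix $\Sigma$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:local}(b) the mean is additive up to $O(1)$, which gives the first claim. The increments of the Doob martingale of $\Lambda^C(0,n]$ are conditional expectations of the $\Delta_j\Lambda^C(0,n]$, so Burkholder's inequality gives the second.

Let $v_n$ be the variance of a fixed linear combination of the $\Lambda^C(0,n]$. Lemma \ref{l:local}(b) gives $v_{n+n'}=v_n+v_{n'}+O(\sqrt{n+n'})$. Repeated halving yields $v_{qn}=qv_n+O(q\sqrt n)$. Exchanging $q$ and $n$, we get $v_n/n-v_q/q=O(n^{-1/2}+q^{-1/2})$. The last claim follows by polarization.
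\end{proof}

Let $(B_C)$ be the centered Brownian motion with covariance $\Sigma$. Equivalent components have the same $\Lambda^C$, and hence the same $B_C$.

\begin{lemma}\label{l:positive}
If $w$ is nontrivial and $C$ is driftless, then $\var B_C(1)>0$. If $C,C'$ are dominant and inequivalent, then $\var(B_C(1)-B_{C'}(1))>0$.
\end{lemma}

\begin{proof}
Let $P_t$ be the event that $s(t,t+Nm]\subset s(0,n]$ is a patch for $C$ with $N$ periods. It is independent of $\rho_t^-$ and $\rho_{t+Nm}^+$. By Lemmas \ref{l:reroute} and \ref{l:moments},
\begin{equation}\label{e:cond}
\E\bigl[\Lambda^C(0,n]\mid P_t\bigr]\ge\mu_C(n-Nm)+Nm-O(1),
\end{equation}
uniformly in $N,t,n$. In each case we will find $f$ and $N$ with $\E[f\mid P_t]\ge\E f+1$ for all $t,n$. This suffices. Indeed, for disjoint windows $u_1,u_2,\dots$ of length $Nm$, the variables $\E[f\mid u_i]-\E f$ are orthogonal projections of $f$ onto orthogonal subspaces, and so $\var f\ge\lfloor n/(Nm)\rfloor\,\PP(P_0)$.

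If $\pi\notin W_i$, then a permutation having a window of order $\pi$ at each residue modulo $k$ follows no walk. So $\mu_C<1$ by subadditivity, and \eqref{e:cond} shows that $f=\Lambda^C(0,n]$ works for large $N$.

If $C,C'$ are inequivalent, we may assume that $C'$ contains no shift of $C$. Then two consecutive periods of a patch for $C$ do not follow $C'$. By subadditivity,
\[
\E\bigl[\Lambda^{C'}(0,n]\mid P_t\bigr]\le\mu(n-Nm)+Nm-N/2+O(1).
\]
So $f=\Lambda^C(0,n]-\Lambda^{C'}(0,n]$, which has mean $O(1)$, works for large $N$.
\end{proof}

\begin{proposition}\label{p:be}
If $C$ is driftless and $\sigma^2=\var B_C(1)>0$, then
\[
\sup_t\bigl|\PP(\Lambda^C(0,n]-\mu_Cn\le t\sigma\sqrt n)-\Phi(t)\bigr|=O(n^{-1/2}).
\]
\end{proposition}

\begin{proof}
We use a bound of Lachi\`eze-Rey and Peccati \cite[Theorem 4.2]{lrp}, which builds on Chatterjee's method \cite{chatterjee}. Let $f$ be a function of $s_1,\dots,s_n$ with variance $v>0$. For $A\subsetneq\{1,\dots,n\}$ put
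\[
T_A=\sum_{j\notin A}\Delta_jf(s)\,\bigl(f(s^A)-f(s^{A\cup\{j\}})\bigr),\qquad
T=\frac12\sum_A\frac{T_A}{\binom n{|A|}(n-|A|)} .
\]
Define $T'_A$ and $T'$ in the same way, with absolute values around the second factor. Their theorem implies that
\[
\sup_t\bigl|\PP(f-\E f\le t\sqrt v)-\Phi(t)\bigr|\le\frac{\sqrt{\var T}+\sqrt{\var T'}}{v}+\frac1{v^{3/2}}\sum_{j=1}^n\|\Delta_jf\|_6^3 .
\]

Take $f=\Lambda^C(0,n]$. The last term is $O(n^{-1/2})$. By Lemma \ref{l:local}(a), applied to $s$ and to $s^A$, the $j$th summand of $T_A$ is within $O(e^{-c\sqrt\ell})$ in $L^2$ of a function of the pairs $(s_i,s_i')$ with $|i-j|\le\ell$. So the $j$th and $j'$th summands have covariance $O(e^{-c\sqrt{|j-j'|}})$, and $\var T_A=O(n-|A|)$. Hence
\[
\sqrt{\var T}=O\Bigl(\sum_{i=0}^{n-1}(n-i)^{-1/2}\Bigr)=O(\sqrt n),
\]
and likewise for $T'$. By Lemma \ref{l:moments}, replacing $\E f$ by $\mu_Cn$ and $v$ by $\sigma^2n$ costs a further $O(n^{-1/2})$.
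\end{proof}

\subsection{Joining the components}

\begin{proposition}\label{p:join}
For each $\epsilon>0$, with probability $1-O(1/n)$,
\[
L_n=\max_{C_1\prec\dots\prec C_q}\ \max_{0=t_0\le\dots\le t_q=n}\ \sum_{i=1}^q\bigl(\Lambda^{C_i}(0,t_i]-\Lambda^{C_i}(0,t_{i-1}]\bigr)+O(n^\epsilon),
\]
where the $C_i$ are dominant.
\end{proposition}

\begin{proof}
Let $h=\lceil n^\epsilon\rceil$. With probability $1-O(1/n)$, the following hold throughout $s(0,n]$.
\begin{enumerate}[(i)]
\item For each dominant component, all $\rho_t^\pm$ and all defects in Lemma \ref{l:local}(b) are at most $h$.
\item If $C'$ is dominant and $C$ is not, then $\Lambda^C(a,b]\le\Lambda^{C'}(a,b]+h$.
\item If $C\prec C'$ are dominant, every window of length $h$ has a subsequence following a walk from a wide state of $C$ to a wide state of $C'$.
\end{enumerate}
Statement (ii) is trivial for $b-a\le h$. For longer windows it follows from Markov's inequality, using the moment bounds of Lemma \ref{l:moments} and Section \ref{s:strands} with $p$ large. For (iii), note that the sequences in question include a fixed box.

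By (i) we may replace the $i$th summand by $\Lambda^{C_i}(t_{i-1},t_i]$. Any walk passes through a chain of components and uses only $O(1)$ other edges. So $L_n$ is at most such a sum, over a chain of arbitrary components, plus $O(1)$. By (ii) and (i), at a cost of $O(h)$ we can give the interval of each nondominant component to a neighboring dominant one in the chain, or to any dominant one if the chain has none. This proves the upper bound.

For the lower bound, take a chain and times $t_i$, and discard the intervals shorter than $3h$. In the last $h$ places of each remaining interval, use (iii) to pass to the next remaining component. In the rest of the interval take a longest subsequence following $C_i$, and attach it to the adjacent wide states by applying Lemma \ref{l:reroute} at each end. The total loss is $O(h)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:growth}(a) and \ref{t:law}]
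We first show that, jointly over the dominant components and in the uniform topology on $[0,1]$,
\[
\bigl(\Lambda^C(0,tn]-\mu tn\bigr)/\sqrt n\ \Longrightarrow\ B_C(t).
\]
Cut $s$ into blocks of length $\lceil n^{2/3}\rceil$. With probability tending to $1$, all defects are at most $n^{0.1}$ by Lemma \ref{l:local}, and $|\Lambda^C(a,b]-\mu(b-a)|\le n^{0.4}$ within every block by Lemma \ref{l:moments}. So, up to a uniform error $o(\sqrt n)$, $\Lambda^C(0,tn]-\mu tn$ is the sum of the centered values of $\Lambda^C$ on the complete blocks. These form independent, identically distributed vectors. After division by $n^{1/3}$ they have covariance tending to $\Sigma$ and bounded fourth moments. Donsker's theorem for triangular arrays gives the claim.

Proposition \ref{p:join} and the continuous mapping theorem now give $(L_n-\mu n)/\sqrt n\Rightarrow Z$. Since $0\le L_n\le n$, this proves Theorem \ref{t:growth}(a). Lemma \ref{l:positive} gives the assertions about the $B_C$.

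If all dominant components are equivalent, the sum defining $Z$ telescopes to $B_C(1)$. Otherwise let $\xi=B_C(1)$ and $\xi'=B_{C'}(1)$ for inequivalent dominant $C,C'$, and suppose $Z$ is Gaussian with variance $v$. As $Z\ge\max(\xi,\xi')$, comparing upper tails gives $v\ge\max(\var\xi,\var\xi')$. As $Z\ge(\xi+\xi')/2$, comparing lower tails gives
\[
v\le\var\frac{\xi+\xi'}2=\frac{\var\xi+\var\xi'}2-\frac{\var(\xi-\xi')}4<v,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:clt}]
If all components drift then $L_n\ge0$ has mean $O(\sqrt n)$, which rules out the central limit theorem. The trivial pattern also fails it. For the other patterns the criterion is Theorem \ref{t:law}. When the criterion holds, Proposition \ref{p:join} says that $L_n=\Lambda^C(0,n]+O(n^\epsilon)$ with probability $1-O(1/n)$, so Proposition \ref{p:be} gives $\delta_n=O(n^{-1/2+\epsilon})$. The lower bound on $\delta_n$ holds because $L_n$ is an integer.

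For the second part it is enough, by Lemmas \ref{l:moments} and \ref{l:positive} and Proposition \ref{p:be}, to find a driftless $C$ with $L_n=\Lambda^C(0,n]+O(1)$ for every sample. We always have $L_n\ge\Lambda^C(0,n]-k$. If $C$ is the only component, the reverse inequality up to $O(1)$ is clear.

Suppose $w$ is combinatorial. Take $C$ maximal under $\prec$, so that no edge leaves $C$, and let $t$ be a long sequence following a walk in $C$ from phase $1$. If $u$ follows $w$, the sequence obtained by joining $t$ and $u$ follows a walk that starts in $C$ and hence stays there. So $u$ follows $C$ once its first $c_w$ entries are deleted, and $L_n\le\Lambda^C(0,n]+c_w$. Finally, $\E L_n-c_w$ is superadditive, and it is unbounded by \eqref{e:greedy}. It therefore grows linearly, so $C$ is driftless.
\end{proof}

\section{Proof in the square root case}\label{s:root}

In this section all components drift. We show that any value of $L_n/\sqrt n$ reached with probability bounded below for infinitely many $n$ is nearly reached, with high probability, for all large $n$.

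\subsection{A relaxation}
Deleting one entry can destroy a subsequence that follows $w$, so we introduce a more stable quantity. Let $x\to y$ be states. Cut a sequence $u$ of length $n$ into $T=\lceil n^{0.05}\rceil$ \emph{slices}, whose lengths differ by at most one. Let $K(x,y;u)$ be the largest value of $|u_1|+\dots+|u_T|$ such that $u_j$ is a subsequence of the $j$th slice and
\[
x\,b_0\,u_1\,b_1\cdots u_T\,b_T\,y
\]
follows a walk from $x$ to $y$, for some arbitrary sequences $b_j$ in $(0,1)$. Put $K_n(x,y)=K(x,y;s(0,n])$.

We say that $z$ \emph{links $x$ to $y$ with margin $\eta$} if $xzy$ follows a walk from $x$ to $y$, and still does so when the entries of $x$ and $y$ are moved by at most $\eta$.

\begin{lemma}\label{l:relax}
Fix $x\to y$ and write $K_n=K_n(x,y)$.
\begin{enumerate}[\rm(a)]
\item $\var K_n=o(n)$.
\item With probability tending to $1$, some subsequence of $s(0,n]$ of length at least $K_n-O(n^{0.48})$ links $x$ to $y$ with margin $n^{-0.81}$.
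\end{enumerate}
\end{lemma}

\begin{proof}
Resampling the $j$th slice decreases $K_n$ by at most $|u_j|$, since $u_j$ can be absorbed into $b_j$. Let $M_j$ be the greatest length of a subsequence of that slice following a walk. The Efron--Stein inequality \cite[Theorem 3.1]{blm} gives
\[
\var K_n\le\E\sum_j|u_j|^2\le\|K_n\|_2\,\|\max_jM_j\|_4 .
\]
By Lemma \ref{l:monotone} and \eqref{e:lis}, $\|K_n\|_2=O(\sqrt n)$ and $\|M_j\|_4=O(\sqrt{n/T})$. So $\var K_n=O(nT^{-1/4})$. Part (b) is proved in the appendix.
\end{proof}

\subsection{Pumping}

\begin{definition}[{\bf Leg, itinerary}]
A \emph{leg} is a pair of states $x\to y$ at the same vertex, together with a partition of $(0,1)$ into finitely many intervals, called \emph{bands}, and a number $\Delta_H$ for each band $H$. We require that no entry of $x$ or $y$ be an endpoint of a band, and that $y(a)=x(a)+\Delta_H\in H$ whenever $x(a)\in H$.

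Let $[x]$ be the set of states $x'$ at this vertex such that, whenever $x(a)\in H$, the entry $x'(a)$ lies in the convex hull of the entries of $x$ in $H$. Define $[y]$ likewise. An \emph{itinerary} is a finite list of legs $(x_\nu,y_\nu)$ such that $y_\nu$ and $x_{\nu+1}$ have no common entry, and every state in $[y_\nu]$ leads to every state in $[x_{\nu+1}]$.
\end{definition}

\begin{proposition}[Pumping]\label{p:pump}
Let $(x_\nu,y_\nu)$ be an itinerary, and let $\theta_\nu>0$ and $\lambda_\nu\ge0$. Suppose that along some sequence $n\to\infty$ there are integers $n_\nu=\theta_\nu n+O(1)$ with $\E K_{n_\nu}(x_\nu,y_\nu)\ge(\lambda_\nu-o(1))\sqrt n$. Then for every $\lambda<\sum\lambda_\nu/\sqrt{\sum\theta_\nu}$ we have $\PP(L_N\ge\lambda\sqrt N)\to1$ as $N\to\infty$ through all integers.
\end{proposition}

\begin{proof}
Consider one leg $(x,y)$ and a large integer $m$. In each band $H$ choose an entry $c_H$ of $x$; if there is none, choose any $c_H\in H$ and take $\Delta_H=0$. For $0\le h<m$ define
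\[
\phi_h(z)=c_H+\frac{z-c_H}m+\frac hm\Delta_H\qquad(z\in H).
\]
This is a convex combination of $z$, $c_H$ and $c_H+\Delta_H$. So $\phi_h$ maps each band into itself, is increasing on $(0,1)$, and has slope $1/m$ on each band. The entries of $s$ that fall in its image pull back to independent uniform variables. Put $x^0=\phi_0(x)$ and $x^{h+1}=\phi_h(y)$. Then
\[
\phi_h(x)=x^h\quad(0\le h<m),\qquad x^0\in[x],\qquad x^m\in[y].
\]

In particular $x_\nu^m\to x_{\nu+1}^0$. As $m\to\infty$ the entries of these two states tend to entries of $y_\nu$ and $x_{\nu+1}$ respectively. Hence they are at distance at least $c/m$ from one another and from $0,1$. Lemma \ref{l:bridge} gives a bridge of bounded length that tolerates moves of size $c_1/m$, with $c_1$ depending only on the itinerary.

Let $\epsilon>0$, and fix a large $n$ in the given sequence. Put $\eta_\nu=n_\nu^{-0.81}$. We may assume that $\eta_\nu$ is less than $c_1$ and less than the distance from the entries of $x_\nu,y_\nu$ to the endpoints of the bands, and that $d/\eta_\nu\le\epsilon n_\nu$. By Lemma \ref{l:relax} we may also assume that, with probability at least $1-\epsilon$, a list of $n_\nu$ uniform variables has a subsequence of length at least $(\lambda_\nu-\epsilon)\sqrt n$ linking $x_\nu$ to $y_\nu$ with margin $\eta_\nu$.

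Now read $s$ from left to right. On leg $\nu$, for $h=0,\dots,m$ in turn, do the following.
\begin{enumerate}
\item Wait for $d$ entries that are within $\eta_\nu/m$ of the successive entries of $x^h$.
\item If $h<m$, collect the next $n_\nu$ entries in the image of $\phi_h$. Repeat this until their pullback contains a link as above, and keep the image of that link.
\end{enumerate}
Between legs, wait for entries within $c_1/m$ of those of the bridge. The margins ensure that the entries kept follow a walk. There are at least $m\sqrt n\sum(\lambda_\nu-\epsilon)$ of them.

The waiting times for different $h$ are independent. Each has mean at most $mn_\nu/(1-\epsilon)+dm/\eta_\nu$ and, as $n$ is fixed, variance $O(m^2)$. The bridges take expected time $O(m)$. By Chebyshev's inequality, with probability tending to $1$ as $m\to\infty$, the process ends within $(1+O(\epsilon))m^2n\sum\theta_\nu$ steps. Since $L_N$ increases with $N$ and $\epsilon$ is arbitrary, the result follows.
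\end{proof}

\subsection{Finding an itinerary}

\begin{proposition}\label{p:find}
Suppose $\lambda>0$ and $\limsup\PP(L_n\ge\lambda\sqrt n)>0$. For every $\epsilon>0$ there is an itinerary satisfying the hypothesis of Proposition \ref{p:pump} with $\sum\lambda_\nu\ge(1-\epsilon)\lambda$ and $\sum\theta_\nu\le1+\epsilon$.
\end{proposition}

\begin{proof}
\emph{Step 1: a typical sample.}
By Lemma \ref{l:relax}(a), \eqref{e:lis} and a diagonal argument, there is a sequence of $n$ along which $\PP(L_n\ge\lambda\sqrt n)$ is bounded below and the following hold almost surely.
\begin{enumerate}[(A)]
\item For all states $x\to y$ with rational entries and all rationals $a<b$, the value $K(x,y;s(an,bn])$ is within $o(\sqrt n)$ of its mean.
\item For every interval $J$ with rational endpoints and all large $n$, no monotone subsequence of $s(0,n]$ with values in $J$ is longer than $3\sqrt{n|J|}$.
\end{enumerate}
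With positive probability, $L_n\ge\lambda\sqrt n$ for infinitely many of these $n$. Fix a sample $s$ with all these properties, and keep only those $n$. We will pass to further subsequences as needed.

A longest subsequence of $s(0,n]$ following $w$ follows a walk with $\ell_n\ge\lambda\sqrt n-d$ edges. For $u\in[0,1]$ let $X_n(u)$ be its state after $\lfloor u\ell_n\rfloor$ edges, and let $nt_n(u)$ be the index in $s$ of the last entry of that state. The subwalk from $X_n(e)$ to $X_n(e')$ will be called the \emph{piece} $[e,e']$.

\smallskip
\emph{Step 2: limit strands.}
Let $\alpha$ range over the countable set of data consisting of rationals $e<e'$ in $[0,1]$, a direction (up or down), and ranks $a,b$. If a strand of that direction crosses the piece $[e,e']$ from $a$ to $b$, choose one. For $u\in[e,e']$ let $z_{n,\alpha}(u)$ be its last entry in $X_n(u)$. This is a monotone function of $u$.

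By Helly's selection theorem and a diagonal argument, we may assume that $t_n\to t$ pointwise, and that each $\alpha$ either occurs for no large $n$, in which case we discard it, or occurs for all large $n$ with $z_{n,\alpha}\to z_\alpha$ pointwise. Each $z_\alpha$ is \emph{strictly} monotone. Otherwise there would be monotone subsequences of length $c\sqrt n$ in arbitrarily short intervals, contrary to (B).

Let $E$ be the set of irrational $u\in(0,1)$ at which every $z_\alpha$ defined there is continuous, and at which no increasing $z_\alpha$ equals a decreasing one. Its complement is countable. For $u\in E$ let $\mathcal Z(u)$ be the set of all values $z_\alpha(u)$. It has at most $d$ elements, since they are limits of entries of $X_n(u)$. Enumerate the finite tuples $\beta=(\alpha_1,\dots,\alpha_q)$. Put $u$ in the class $E_\beta$ if $\beta$ is the first tuple for which $z_{\alpha_1}(u)<\dots<z_{\alpha_q}(u)$ lists $\mathcal Z(u)$. This partitions $E$ into countably many Borel sets.

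Fix a large even integer $M$. Call a dyadic interval $I$ \emph{good} if, for some $\beta$, we have $|I\setminus E_\beta|<|I|/M$, each $z_{\alpha_i}$ is defined on a neighborhood of $I$, and the convex hulls of the sets $z_{\alpha_i}(I)$ are at positive distance from one another. By continuity and the Lebesgue density theorem, for almost every $u$ all sufficiently small dyadic intervals containing $u$ are good. So we can fix finitely many nonoverlapping good intervals of total length at least $1-1/M$.

\smallskip
\emph{Step 3: gates.}
Divide a good interval $I$ into $M$ equal parts by points $e_0<\dots<e_M$, choose $u_j\in(e_{j-1},e_j)\cap E_\beta$, and write $X^j=X_n(e_j)$. Taking $M>|V|$, two of the $X^j$ share a vertex. The closed walk between them is crossed by a strand, so $q\ge1$. Partition $(0,1)$ into bands $H_1<\dots<H_q$ with $z_{\alpha_i}(I)$ in the interior of $H_i$. Call $H_i$ \emph{rising} or \emph{falling} according to the direction of $z_{\alpha_i}$, and put $g_{i,j}=z_{\alpha_i}(u_j)$.

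We claim that, for large $n$, if an up-strand crosses the piece $[e_{j-1},e_j]$ from $a$ to $b$, then
\begin{equation}\label{e:gate}
X^{j-1}(a)<g_{i,j}<X^j(b)\qquad\text{for some rising band }H_i .
\end{equation}
Indeed, let $\alpha$ be the corresponding datum. Then $z_\alpha(u_j)\in\mathcal Z(u_j)$, so it equals some $g_{i,j}$, and $H_i$ is rising because $u_j\in E$. Also
\[
X^{j-1}(a)\le z_{n,\alpha}(e_{j-1})\to z_\alpha(e_{j-1})<g_{i,j},\qquad X^j(b)=z_{n,\alpha}(e_j)\to z_\alpha(e_j)>g_{i,j}.
\]
The corresponding statement holds for down-strands and falling bands.

\smallskip
\emph{Step 4: replacing a state.}
The \emph{color} of $j$ is the vertex of $X^j$ together with the list of bands containing $X^j(1),\dots,X^j(d)$. There are at most $R=|V|d^d$ colors, and we may assume that they do not depend on $n$. For $0<j<M$ let $\Omega_j$ be the set of states $x$ at the vertex of $X^j$ such that $x(a)$ is strictly between $g_{i,j}$ and $g_{i,j+1}$ whenever $X^j(a)\in H_i$. This set does not depend on $n$. We claim that, for large $n$,
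\begin{equation}\label{e:station}
X^{j-1}\to x\to X^{j+1}\qquad\text{for all }x\in\Omega_j .
\end{equation}

We apply Lemma \ref{l:strand} to the two pieces. Suppose an up-strand crosses $[e_{j-1},e_j]$ from $a$ to $b$, and take $i$ from \eqref{e:gate}. Then $X^j(b)$ lies in $H_i$ or a higher band. Since $H_i$ is rising, in either case $x(b)>g_{i,j}>X^{j-1}(a)$. Similarly, if an up-strand crosses $[e_j,e_{j+1}]$ from $a$ to $b$, then $X^j(a)$ lies in the resulting rising band $H_i$ or a lower one, so $x(a)<g_{i,j+1}<X^{j+1}(b)$. Down-strands are symmetric, and \eqref{e:station} follows.

\smallskip
\emph{Step 5: the legs.}
Among the indices $2,4,\dots,M-2$, pair $j=2$ with the last index $j'\ge j$ of the same color. Then start again from $j'+2$, and so on. This produces at most $R$ pairs. Keep those with $j<j'$. Their intervals $[e_{j+1},e_{j'-1}]$ cover all but $4R+2$ of the $M$ parts of $I$.

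For each such pair choose rational states $x\in\Omega_j$ and $y\in\Omega_{j'}$ that differ by a translation in each band. This is possible because the colors agree and the entries in a band may be placed as close together as we like. By \eqref{e:station}, $x\to X^{j+1}$ and $X^{j'-1}\to y$, so $(x,y)$ is a leg. Moreover $[x]\subset\Omega_j$ and $[y]\subset\Omega_{j'}$. List the legs from all the good intervals in order, choosing them with no common entries. They form an itinerary, because \eqref{e:station} lets us pass from the end of one leg onto the original walk, and from there to the start of the next.

For the $\nu$th leg put $\lambda_\nu=\lambda(e_{j'-1}-e_{j+1})$. Choose rationals $a<t(e_{j+1})$ and $b>t(e_{j'-1})$, and put $\theta_\nu=b-a$. If $M$ is large then $\sum\lambda_\nu\ge(1-\epsilon)\lambda$. Since $t$ is monotone with values in $[0,1]$, we can arrange that $\sum\theta_\nu\le1+\epsilon$. The piece $[e_{j+1},e_{j'-1}]$, with its connections to $x$ and $y$ placed in $b_0$ and $b_T$, shows that
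\[
K(x,y;s(an,bn])\ge\lambda_\nu\sqrt n-O(1).
\]
By (A), the mean of the left side is at least $(\lambda_\nu-o(1))\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:growth}(b)]
Let $\mu$ be the supremum of those $\lambda$ for which $\limsup\PP(L_n\ge\lambda\sqrt n)>0$. By Section \ref{s:strands}, $1\le\mu<\infty$. Propositions \ref{p:find} and \ref{p:pump} show that $\PP(L_n\ge\lambda\sqrt n)\to1$ for every $\lambda<\mu$. So $L_n/\sqrt n\to\mu$ in probability. The convergence also holds in mean, since $L_n/\sqrt n$ is bounded in $L^2$.
\end{proof}

\section{Further questions}

Our results describe $L_n$ to first order for every pattern, and to second order in the linear case. The main gap is the second order in the square root case, where the increasing pattern suggests an answer \cite{bdj}.

\begin{question}
If $w$ is simple and drifts, are the fluctuations of $L_n$ of order $n^{1/6}$? Which limit laws occur?
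\end{question}

For Gaussian patterns with several components, Theorem \ref{t:clt} leaves a factor $n^\epsilon$ in the rate. The passages between components may shift the mean, so it is natural to recenter.

\begin{question}
After centering at $\E L_n$, is the rate $O(n^{-1/2})$ for every pattern that satisfies the central limit theorem?
\end{question}

Finally, the criterion in Theorem \ref{t:clt} involves comparing constants that we cannot evaluate exactly.

\begin{question}
Can one decide whether $\mu_C=\mu_{C'}$ for two given components?
\end{question}

\section{Appendix: Proof of Lemma \ref{l:relax}(b)}

Let $\eta=n^{-0.8}$. With probability tending to $1$, the sequence $s(0,n]$ has the following properties.
\begin{enumerate}[(i)]
\item Every window of length at least $n^{0.82}$ meets every subinterval of $(0,1)$ of length $n^{-0.81}$.
\item No interval of length $2\eta$ contains more than $n^{0.21}$ entries.
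\item At most $n^{0.48}$ triples of entries have indices within $n^{0.52}$ of one another and values within $\eta$ of one another.
\item In every window of length at most $n^{0.85}$, all subsequences that follow a walk have length $O(n^{0.425})$.
\end{enumerate}
The first two follow from Chernoff and union bounds. The expected number of triples in (iii) is $O(n^{0.44})$. The last follows from Lemma \ref{l:monotone} and \eqref{e:lis}.

Take $u_1,\dots,u_T$ attaining $K_n$. We will trim the $u_j$ and then reconnect them using entries of $s$.

\smallskip
\emph{Trimming.}
Call the first and last $\lfloor n^{0.85}\rfloor$ places of each slice its \emph{buffers}. Delete the entries of $u_j$ in the buffers, and divide the rest into consecutive groups of $2d$ entries, dropping any remainder. By (iv) the total loss is $O(Tn^{0.425})=O(n^{0.475})$.

A group is \emph{clean} if no three of its entries lie in an interval of length $\eta$, and none is within $\eta$ of $0$, $1$, or an entry of $x$ or $y$. At most $n^{0.48}$ groups span more than $n^{0.52}$ indices. So by (ii) and (iii) only $O(n^{0.48})$ groups are not clean.

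Treat the slices from left to right. The \emph{closing group} of a slice is its last clean group. Its \emph{opening group} is its first clean group having no entry within $\eta$ of an entry of the closing group of the previous retained slice, if there is one. If the opening group exists and precedes the closing group, retain the part of $u_j$ from the one to the other, inclusive. Otherwise retain nothing from this slice. By (ii), each slice loses $O(n^{0.21})$ clean groups. The total loss is thus $O(n^{0.48})$.

\smallskip
\emph{Reconnecting.}
Write a closing group as $fg$ and the next opening group as $g'f'$, where $f,g,g',f'$ are states on the walk. Then $g\to g'$. No interval of length $\eta$ contains three of the numbers in $f,g,g',f',0,1$. Hence each gap between consecutive numbers of $f,f',0,1$ that contains an entry of $g$ or $g'$ has length greater than $\eta$. Space the entries of $g$ and $g'$ evenly in these gaps, keeping their order, to obtain states $\tilde g,\tilde g'$. Their entries are at distance at least $\eta/(2d+1)$ from one another and from $f,f',0,1$.

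Since the order is unchanged, $\tilde g\to\tilde g'$, and Lemma \ref{l:bridge} provides a bridge $z$ of bounded length. No window of size $r$ contains both an entry of $z$ and an entry of $f$ or $f'$. So $f\tilde gz\tilde g'f'$ follows a walk from $f$ to $f'$, and still does so when the entries of $\tilde gz\tilde g'$ are moved by at most $c\eta$. By (i), for large $n$ we can find such entries in the buffer after the closing group. We use them in place of $g$ and $g'$.

To join $x$ to the first opening group $g'f'$, space $g'$ evenly in the gaps determined by $x,f',0,1$, and take a bridge from $x$ to $\tilde g'$. The same argument applies for large $n$, because the entries of $x$ are fixed and distinct and the group is clean. We use the buffer before the opening group, and Lemma \ref{l:bridge} allows the entries of $x$ to move by $c\eta>n^{-0.81}$. The last closing group is joined to $y$ in the same way.

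If no slice is retained, then $K_n=O(n^{0.48})$. In that case any fixed sequence connecting $x$ to $y$, approximated by entries of $s$ using (i), will do. \qed

\begin{thebibliography}{99}

\bibitem{abllp} A. Abrams, E. Babson, H. Landau, Z. Landau and J. Pommersheim, \emph{A central limit theorem for repeating patterns}, Electron. J. Combin. \textbf{33}(2) (2026), \#P2.56; arXiv:1204.2872.

\bibitem{drift} A. Abrams, E. Babson, H. Landau, Z. Landau and J. Pommersheim, \emph{Distributions of order patterns of interval maps}, Combin. Probab. Comput. \textbf{22} (2013), 319--341; arXiv:1003.5561.

\bibitem{bdj} J. Baik, P. Deift and K. Johansson, \emph{On the distribution of the length of the longest increasing subsequence of random permutations}, J. Amer. Math. Soc. \textbf{12} (1999), 1119--1178.

\bibitem{blm} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

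\bibitem{chatterjee} S. Chatterjee, \emph{A new method of normal approximation}, Ann. Probab. \textbf{36} (2008), 1584--1610.

\bibitem{dfk} D. Denisov, S. Foss and T. Konstantopoulos, \emph{Limit theorems for a random directed slab graph}, Ann. Appl. Probab. \textbf{22} (2012), 702--733.

\bibitem{dz} J.-D. Deuschel and O. Zeitouni, \emph{Limiting curves for i.i.d. records}, Ann. Probab. \textbf{23} (1995), 852--878.

\bibitem{hammersley} J. M. Hammersley, \emph{A few seedlings of research}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. I, 1972, 345--394.

\bibitem{hr} C. Houdr\'e and R. Restrepo, \emph{A probabilistic approach to the asymptotics of the length of the longest alternating subsequence}, Electron. J. Combin. \textbf{17} (2010), \#R168.

\bibitem{lrp} R. Lachi\`eze-Rey and G. Peccati, \emph{New Berry--Esseen bounds for functionals of binomial point processes}, Ann. Appl. Probab. \textbf{27} (2017), 1992--2031; arXiv:1505.04640.

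\bibitem{ls} B. F. Logan and L. A. Shepp, \emph{A variational problem for random Young tableaux}, Adv. Math. \textbf{26} (1977), 206--222.

\bibitem{pinsky} R. G. Pinsky, \emph{Longest subsequence for certain repeated up/down patterns in random permutations avoiding a pattern of length three}, arXiv:2411.11482.

\bibitem{pitman} J. W. Pitman, \emph{One-dimensional Brownian motion and the three-dimensional Bessel process}, Adv. Appl. Probab. \textbf{7} (1975), 511--526.

\bibitem{stanley} R. P. Stanley, \emph{Longest alternating subsequences of permutations}, Michigan Math. J. \textbf{57} (2008), 675--687.

\bibitem{vk} A. M. Vershik and S. V. Kerov, \emph{Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tableaux}, Soviet Math. Dokl. \textbf{18} (1977), 527--531.

\bibitem{widom} H. Widom, \emph{On the limiting distribution for the length of the longest alternating sequence in a random permutation}, Electron. J. Combin. \textbf{13} (2006), \#R25.

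\end{thebibliography}

\end{document}
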